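\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Ramsey number of the four-point conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tower height of the Ramsey number for the four-point
conditions of Kalmanson and Supnick. Every symmetric real matrix of order
$2^{2^{Ck^3\log k}}$ has a $k\times k$ principal submatrix which is, up to
sign, a Kalmanson or a Supnick matrix. On the other hand, there are metric
spaces with $2^{2^{ck\log k}}$ points in which no $k$ points have this
property, however they are ordered. The same bounds hold for the
monochromatic subspaces used by Petrov, Stolyarov and Zatitskiy in their
work on isometric embeddings in $\ell_\infty$, for which general Ramsey
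theory gives only a triply exponential bound.
\end{abstract}
\maketitle

Four points of a metric space can be divided into two pairs in three ways,
and each division has a total length. Inequalities between these three
lengths, which are the terms of tropical $2\times2$ minors of the distance
matrix, define several well-known classes of metrics and matrices. The
conditions of Supnick \cite{Supnick} and Kalmanson \cite{Kalmanson} arose as
solvable cases of the travelling salesman problem, and belong to the wider
theory of Monge properties in optimisation \cite{BKR}. Kalmanson metrics are
also exactly the circular decomposable metrics \cite{CF}, and so they embed
isometrically in $\ell_1$.

Ramsey's theorem shows that these conditions are unavoidable: every
sufficiently large symmetric matrix has a principal submatrix of order $k$
which, up to sign, satisfies one of them. This observation is the central
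step in the theorem of Petrov, Stolyarov and Zatitskiy \cite{PSZ} that for
every fixed $t$, and $n$ large, all $n$-point metric spaces embed
isometrically in $\ell_\infty^{n-t}$. They colour each quadruple by the
order of its three lengths, and pass to a monochromatic subspace. Their
paper leaves open, without formally posing, the question of how large such
a subspace can be guaranteed to be. The theorem of Erd\H{o}s and Rado
\cite{ER} bounds the Ramsey number concerned by a triple exponential in $k$,
and for arbitrary colourings of quadruples with six colours three
exponentials are needed (see \cite{GRS}). Random distances give a lower
bound with only one. We know of no earlier improvement on either side.

Here we show that the correct number of exponentials is two
(Theorem~\ref{thm_main}). Equivalently, the largest subspace of this kind
which can be guaranteed among $n$ points has size $(\log\log n)^{\Theta(1)}$
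(Corollary~\ref{cor_inverse}). The upper bound holds for every prescribed
ordering of the points, while the lower bound holds even if the subspace may
be reordered at will. We do not determine the exact power of $\log\log n$.

The closest earlier results that we know concern other colourings defined by
real numbers. Fox, Pach, Sudakov and Suk \cite{FPSS} and Eli\'a\v{s} and
Matou\v{s}ek \cite{EM} studied transitive colourings, for which an
exponential can be saved in the Erd\H{o}s--Rado argument. Comparisons between
single entries of a matrix, rather than between sums of entries, have been
studied for arrays \cite{FG,BST} and for edge-ordered graphs \cite{RRSSS}.

Our upper bound follows the pattern of \cite{ER,FPSS}. Two Erd\H{o}s--Rado
reductions leave a colouring of pairs, and two linear identities then allow
us to finish at polynomial cost. Our lower bound uses binary strings and
their first differences, as does the stepping-up construction of Erd\H{o}s
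and Hajnal (see \cite{GRS}). That construction does not apply directly,
since our colouring must come from distances and must survive all
reorderings. Instead we superimpose three terms of very different sizes. The
first forces any admissible ordering to respect a binary tree, the second
obstructs long paths in the tree, and the third obstructs branching.

There are six sections. Section~\ref{sec_prelim} fixes notation and records
the two identities. Section~\ref{sec_upper} proves the upper bound.
Section~\ref{sec_strings} constructs our examples, and
Section~\ref{sec_classical} analyses their subspaces.
Section~\ref{sec_main} combines the two bounds, and Section~\ref{sec_remarks}
discusses consequences and what remains open. Apart from the
Erd\H{o}s--Szekeres theorem and an elementary fact about partial orders, the
proofs are self-contained.

\section{Preliminaries}\label{sec_prelim}

A \textit{weighting} of a finite set $V$ is a real-valued function $w$ on
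the two-element subsets of $V$; we write $w_{ab}$ for its value on
$\{a,b\}$. Thus a weighting is a symmetric matrix with the diagonal ignored.
If $V$ is linearly ordered and $a<b<c<d$, the three divisions of these
points into pairs give the sums
$$S=w_{ab}+w_{cd},\qquad X=w_{ac}+w_{bd},\qquad N=w_{ad}+w_{bc}.$$
We call these divisions \textit{separated}, \textit{crossing} and
\textit{nested} respectively. We write
$$D=X-S,\qquad M=X-N,\qquad E=S-N=M-D,$$
regarding each as a function of the increasing quadruple $(a,b,c,d)$.

A subset $Y$, with a given linear ordering, is \textit{Kalmanson} if $D\geq0$
and $M\geq0$ on all its quadruples, and \textit{Supnick} if $D\geq0$ and
$M\leq0$ on all its quadruples. We call $Y$ \textit{classical} if it has an
ordering which makes it Kalmanson or Supnick for $w$ or for $-w$. In other
words, in some ordering neither $D$ nor $M$ takes both a positive and a
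negative value on $Y$. Let $K(k)$ be the least $n$ such that every weighting
of an $n$-element set has a classical subset of size $k$.

A weighting is \textit{generic} if the three sums are distinct for every
quadruple. Following \cite{PSZ}, the \textit{colour} of a quadruple in a
generically weighted ordered set is the relative order of $S$, $X$ and $N$.
There are six colours, and the colour carries the same information as the
signs of $D$, $M$ and $E$. Let $H(k)$ be the least $n$ such that every
generic weighting of an ordered $n$-element set has a subset of size $k$
whose quadruples all have the same colour. Such a subset is called
\textit{monochromatic}.

Adding a constant to $w$ does not affect $D$, $M$ or $E$, and adding a large
constant turns $w$ into a metric. So $K(k)$ and $H(k)$ are unchanged if we
consider only metrics.

\begin{proposition}\label{prop_KH}
For all $k$ we have $K(k)\leq H(k)$.
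\end{proposition}
\begin{proof}
Order a weighted set of size $H(k)$ arbitrarily, and express its weighting
as a limit of generic weightings. Each of these has a monochromatic subset
of size $k$. Some subset occurs infinitely often with the same colour. The
corresponding weak inequalities hold in the limit, so this subset is
classical.
\end{proof}

The second of the following identities appears, in the form of a sum of
three inequalities, in \cite{PSZ}.

\begin{proposition}\label{prop_identities}
For any weighting, and any $a<b<c<d<e$, we have
\begin{align}
D(b,c,d,e)-D(a,c,d,e)&=M(a,b,c,d),\label{eq_one}\\
E(a,b,c,d)+E(b,c,d,e)&=-D(a,b,d,e).\label{eq_two}
\end{align}
\end{proposition}
\begin{proof}
Both sides of \eqref{eq_one} equal $w_{ac}+w_{bd}-w_{ad}-w_{bc}$, and both
sides of \eqref{eq_two} equal $w_{ab}+w_{de}-w_{ad}-w_{be}$.
\end{proof}

We shall use the theorem of Erd\H{o}s and Szekeres \cite{ES} that a sequence
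of $rs$ distinct real numbers has a decreasing subsequence of length $r$ or
an increasing subsequence of length $s$. We shall also use the fact that a
partially ordered set with $r^2$ elements has a chain or an antichain of
size $r$.

\section{Monochromatic Subsets}\label{sec_upper}

Throughout this section, $w$ is a generic weighting of an ordered set $V$.
We begin with the usual reduction of Erd\H{o}s and Rado \cite{ER}.

\begin{lemma}\label{lemma_ER}
Let $L\geq2$ and $|V|\geq6^{L^3}$. Then $V$ has a subset $Z$ of size $L$ in
which the colour of a quadruple depends only on its first three points.
\end{lemma}
\begin{proof}
Put $U_0=V$. For $t=1,\dots,L$ let $x_t$ be the least element of $U_{t-1}$.
Classify the remaining elements $v$ of $U_{t-1}$ by the colours of the
quadruples $(x_i,x_j,x_t,v)$ with $i<j<t$, and let $U_t$ be a largest class.
There are at most $6^{L^2/2}$ classes, so $|U_t|\geq|U_{t-1}|/6^{L^2}$
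whenever $|U_{t-1}|\geq2$. By induction $|U_t|\geq6^{L^2(L-t)}$, so the
construction can be completed. The set $Z=\{x_1,\dots,x_L\}$ has the
required property.
\end{proof}

Let $Y\subseteq V$, and let $c<z$ be points greater than all those of $Y$.
We say that $Y$ is \textit{settled by $c$ and $z$} if, in $Y\cup\{c,z\}$,
the colour of a quadruple depends only on its first two points. In the
second reduction, the linear structure keeps the number of classes at each
step polynomial.

\begin{lemma}\label{lemma_settled}
Let $P\geq1$, and let $Z$ be a set of size $(2P^3)^P+1$ in which the colour
of a quadruple depends only on its first three points. Then $Z$ has a subset
of size $P$ which is settled by two further points of $Z$.
\end{lemma}
\begin{proof}
Let $z$ be the greatest element of $Z$, and put $U_0=Z\setminus\{z\}$. For
$t=1,\dots,P$ let $y_t$ be the least element of $U_{t-1}$. Classify the
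remaining elements $v$ of $U_{t-1}$ by the colours of the quadruples
$(y_s,y_t,v,z)$ with $s<t$, and let $U_t$ be a largest class. We claim that
there are at most $t^3$ classes. It suffices to show that each of $M$, $D$
and $E$ gives at most $t$ patterns of signs as $v$ varies.

Put $g_v(y)=w_{yv}-w_{yz}$, so that
$$M(y_s,y_{s'},v,z)=g_v(y_s)-g_v(y_{s'})\qquad(s<s'\leq t).$$
If $s<s'<t$ then $v\in U_{s'}$, so the sign of this number does not depend
on $v$. Thus the relative order of $g_v(y_1),\dots,g_v(y_{t-1})$ is fixed.
The signs of the numbers $M(y_s,y_t,v,z)$ are therefore determined by the
position of $g_v(y_t)$ among these $t-1$ values, which gives at most $t$
patterns.

Next, for $s<s'<t$, identity \eqref{eq_one} gives
$$D(y_{s'},y_t,v,z)-D(y_s,y_t,v,z)=M(y_s,y_{s'},y_t,v).$$
By the hypothesis on $Z$, the sign of the right hand side does not depend on
$v$. So the $t-1$ numbers $D(y_s,y_t,v,z)$ lie in a fixed relative order,
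and their signs are determined by the position of $0$ among them. The same
is true of the numbers
$$E(y_s,y_t,v,z)=(w_{y_sy_t}-w_{y_sz})+(w_{vz}-w_{y_tv}),$$
since the first bracket does not involve $v$ and the second does not involve
$s$. This proves the claim.

It follows by induction that $|U_t|\geq(2P^3)^{P-t}$, so we may complete the
construction and choose $c\in U_P$. Consider a quadruple $(y_s,y_t,v,v')$ in
$\{y_1,\dots,y_P,c,z\}$. By the hypothesis on $Z$ it has the colour of
$(y_s,y_t,v,z)$. Since $v$ and $c$ both lie in $U_t$, this is the colour of
$(y_s,y_t,c,z)$.
\end{proof}

An application of Ramsey's theorem for graphs would now cost a third
exponential. The next lemma avoids this.

\begin{lemma}\label{lemma_poly}
If $Y$ is settled by $c$ and $z$, and $|Y|=8k^3$, then $Y$ has a
monochromatic subset of size $k$.
\end{lemma}
\begin{proof}
For $a<b$ in $Y$, write $\mu(a,b)$, $\delta(a,b)$ and $\eta(a,b)$ for the
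signs of $M$, $D$ and $E$ on the quadruples which begin with $a,b$. We seek
$k$ points on whose pairs all three signs are constant.

Put $g(a)=w_{ac}-w_{az}$, so that $\mu(a,b)$ is the sign of $g(a)-g(b)$. In
particular, $g$ is injective on $Y$. If $a<a'<b$ then by \eqref{eq_one},
$$D(a',b,c,z)-D(a,b,c,z)=M(a,a',b,c),$$
which has the sign of $g(a)-g(a')$. Hence
\begin{equation}\label{eq_decreasing}
\text{for fixed $b$, the number $D(a,b,c,z)$ is a strictly decreasing
function of $g(a)$,}
\end{equation}
where $a$ ranges over the points of $Y$ preceding $b$. It follows that every
$b\in Y$ has at least one of the following properties:
\begin{itemize}
\item[(i)] $\delta(a,b)=-$ for all $a<b$ with $g(a)>g(b)$;
\item[(ii)] $\delta(a,b)=+$ for all $a<b$ with $g(a)<g(b)$.
\end{itemize}
Replacing $w$ with $-w$ exchanges these properties and preserves
monochromatic sets, so we may assume that at least $4k^3$ points satisfy (i).

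Apply the Erd\H{o}s--Szekeres theorem to $g$ on these points. If $g$
decreases along $k$ of them, then on these we have $\mu=+$ and, by (i),
$\delta=-$. Since $E=M-D$ we also have $\eta=+$, and we are done.

Otherwise $g$ increases along a set $Y'$ of $4k^2$ points, on which $\mu=-$.
For $a,b\in Y'$ write $a\prec b$ if $a<b$ and $\delta(a,b)=+$. If
$a\prec a'\prec b$ then $g(a)<g(a')$, so $a\prec b$ by
\eqref{eq_decreasing}. Thus $\prec$ is a strict partial order, and has a
chain or an antichain of size $2k$. On a chain we have $\mu=-$ and
$\delta=+$, whence $\eta=-$, and again we are done.

Finally, suppose $Y''$ is an antichain of size $2k$, so that $\mu=\delta=-$
on $Y''$. For $a<b<b'$ in $Y''$, identity \eqref{eq_two} gives
$$E(a,b,b',c)+E(b,b',c,z)=-D(a,b,c,z)>0,$$
so $\eta(a,b)$ and $\eta(b,b')$ are not both negative. Let $B$ be the set of
$b\in Y''$ such that $\eta(a,b)=-$ for some $a<b$ in $Y''$. By what we have
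just shown, $\eta=+$ on all pairs from $B$. By the definition of $B$, the
same holds for pairs from $Y''\setminus B$. One of these two sets has at
least $k$ elements.
\end{proof}

The three lemmas together give the upper bound.

\begin{theorem}\label{thm_upper}
For every $k\geq1$ we have $H(k)\leq6^{L^3}$, where $L=(2P^3)^P+1$ and
$P=8k^3$.
\end{theorem}

\section{Weightings of Binary Strings}\label{sec_strings}

In this section we construct the examples for the lower bound. Fix
$h\geq1$, and suppose that for each $j\leq h$ we are given a permutation
$\alpha_j$ of $\{1,\dots,j-1\}$. We call a set $J\subseteq\{1,\dots,h\}$
\textit{monotone} if, for each $j\in J$, the restriction of $\alpha_j$ to
$\{i\in J\mid i<j\}$ is increasing or decreasing. The direction is allowed
to depend on $j$.

\begin{lemma}\label{lemma_random}
If $2h^2<s!$ then the permutations can be chosen so that there is no
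monotone set of size $2s$.
\end{lemma}
\begin{proof}
Choose the permutations independently and uniformly at random, and let $J$
have size $2s$. Each of the $s$ greatest elements $j$ of $J$ has at least
$s$ predecessors in $J$, so the condition on $\alpha_j$ holds with
probability at most $2/s!$. These $s$ events are independent. The expected
number of monotone sets of size $2s$ is therefore at most
$h^{2s}(2/s!)^s<1$.
\end{proof}

Let $V=\{0,1\}^h$. For distinct $x,y\in V$, let $\ell(x,y)$ be the first
position in which $x$ and $y$ differ. Given $\varepsilon>0$, and writing
$i=\ell(x,y)$, we define
\begin{equation}\label{eq_w}
w_{xy}=i+\sum_{j>i}\alpha_j(i)\,\varepsilon^j(x_j+y_j)
+\varepsilon^h\sum_{j,l>i}\varepsilon^{j+l}x_jy_l .
\end{equation}
This expression is symmetric in $x$ and $y$. For distinct $a,b,c,d\in V$ put
$$\Delta(a,b;c,d)=w_{ac}+w_{bd}-w_{ad}-w_{bc}.$$
Each such number is a polynomial in $\varepsilon$, and there are finitely
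many of them. We fix $\varepsilon$ so small that each of these polynomials
which is not identically zero has the sign of its lowest non-zero term.

The function $\ell$ is itself a weighting of $V$, namely the constant term
of $w$. By the choice of $\varepsilon$, a strict inequality between two of
the three sums of a quadruple for $\ell$ also holds for $w$. Consequently,
\textit{any weak inequality between two of these sums which holds for $w$
also holds for $\ell$}.

Let $Y\subseteq V$. A \textit{cluster} of $Y$ is a non-empty set consisting
of all the strings in $Y$ with some given prefix. A cluster with at least
two elements is called \textit{proper}, and its \textit{level} is the first
position in which its elements do not all agree. The digit in that position
divides it into two smaller clusters, its \textit{children}. Thus the
clusters form a rooted binary tree, and exactly $|Y|-1$ of them are proper.
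A minimal proper cluster has two elements, and is called a \textit{cherry}.

\begin{proposition}\label{prop_split}
For any four points of $V$, two of the three sums for the weighting $\ell$
are equal and the third is strictly larger. If $a,b$ lie in a cluster of
some set $Y$, and $c,d\in Y$ lie outside it, then the largest sum is
$\ell(a,b)+\ell(c,d)$.
\end{proposition}
\begin{proof}
In the situation of the second statement we have
$$\ell(a,c)=\ell(b,c)<\ell(a,b)\quad\text{and}\quad
\ell(a,d)=\ell(b,d)<\ell(a,b).$$
So two of the sums equal $\ell(a,c)+\ell(a,d)$. The third is larger, because
$\ell(a,b)$ exceeds the greater of $\ell(a,c)$ and $\ell(a,d)$, while
$\ell(c,d)$ is at least the smaller. The first statement follows by taking
$Y$ to consist of the four points and the cluster to be a cherry.
\end{proof}

We call the division with the largest sum for $\ell$ the \textit{split} of
the four points, and write it as $ab\,|\,cd$. The two smaller terms in
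\eqref{eq_w} decide between the other two divisions, as follows.

\begin{proposition}\label{prop_signs}
Let $a,b,c,d\in V$ be distinct.
\begin{itemize}
\item[(i)] Suppose $\{a,b\}$ and $\{c,d\}$ lie in disjoint clusters of some
set, and put $j=\ell(a,b)$ and $l=\ell(c,d)$. Then $\Delta(a,b;c,d)$ has the
sign of $(a_j-b_j)(c_l-d_l)$.
\item[(ii)] Suppose $\ell(a,c)=\ell(a,d)=i$, $\ell(b,c)=\ell(b,d)=i'$ and
$\ell(c,d)=j$, where $i<i'<j$. Then $\Delta(a,b;c,d)$ has the sign of
$(\alpha_j(i)-\alpha_j(i'))(c_j-d_j)$.
\end{itemize}
In both cases this sign is non-zero.
\end{proposition}
\begin{proof}
In case (i), the four pairs occurring in $\Delta$ have the same first
difference $i$, and $i<j,l$. The first two terms of \eqref{eq_w} cancel,
leaving
$$\Delta(a,b;c,d)=\varepsilon^h\sum_{j',l'>i}
\varepsilon^{j'+l'}(a_{j'}-b_{j'})(c_{l'}-d_{l'}).$$
A summand vanishes unless $j'\geq j$ and $l'\geq l$, so the lowest non-zero
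term is the one with $j'=j$ and $l'=l$.

In case (ii), write $\Delta=(w_{ac}-w_{ad})-(w_{bc}-w_{bd})$. The constant
terms cancel. The last term of \eqref{eq_w} contributes only powers of
$\varepsilon$ higher than the $h$th, and the middle term contributes
$$\sum_{j'\geq j}(\alpha_{j'}(i)-\alpha_{j'}(i'))\,
\varepsilon^{j'}(c_{j'}-d_{j'}).$$
The summand with $j'=j$ is non-zero, and is the lowest term.
\end{proof}

\section{Classical Sets of Strings}\label{sec_classical}

Throughout this section, $Y$ is a subset of $\{0,1\}^h$ with $|Y|\geq5$
which is classical for the weighting \eqref{eq_w}. We fix an ordering which
witnesses this. We also regard it as a cyclic ordering, by placing the first
point immediately after the last. Let $\tau=1$ if $M\geq0$ throughout $Y$,
and $\tau=-1$ otherwise, in which case $M\leq0$ throughout $Y$.

\begin{lemma}\label{lemma_planar}
The following hold.
\begin{itemize}
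\item[(i)] $D\leq0$ throughout $Y$.
\item[(ii)] Every cluster of $Y$ is an arc of the cyclic ordering.
\item[(iii)] If $\tau=1$ then the split of every quadruple in $Y$ is its
separated division.
\item[(iv)] If $a,b,c,d\in Y$ are in cyclic order and have split
$ab\,|\,cd$, then $\tau\Delta(a,b;c,d)\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the subscript $0$ for quantities computed with the weighting $\ell$,
and recall that weak inequalities pass from $w$ to $\ell$.

If (i) fails then $D\geq0$ throughout $Y$. Suppose first that $\tau=1$. Then
$X_0\geq S_0$ and $X_0\geq N_0$ for every quadruple, so
Proposition~\ref{prop_split} gives $X_0>S_0=N_0$. Thus $E_0=0$ and $D_0>0$
throughout $Y$, which contradicts \eqref{eq_two}. Suppose instead that
$\tau=-1$. Then $S_0\leq X_0\leq N_0$, and so $S_0=X_0<N_0$. Thus $D_0=0$
and $M_0<0$ throughout $Y$, which contradicts \eqref{eq_one}. This proves
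(i).

By (i) we always have $X_0\leq S_0$, so the split of a quadruple is never
its crossing division. If a cluster were not an arc, then two points inside
it would alternate in the cyclic ordering with two points outside it. By
Proposition~\ref{prop_split} these four points would have a crossing split.
This proves (ii). If $\tau=1$ then $S_0\geq X_0\geq N_0$, which gives (iii).

In (iv), the number $w_{ac}+w_{bd}$ is the crossing sum $X$ of the four
points. If $\tau=-1$ then $X$ is at most each of the other two sums, so
$\Delta(a,b;c,d)\leq0$. If $\tau=1$ then by (iii) the division $ab\,|\,cd$
is the separated one. Hence $w_{ad}+w_{bc}=N$, and
$\Delta(a,b;c,d)=M\geq0$.
\end{proof}

We show next that the tree of clusters can hardly branch. This is the
purpose of the last term in \eqref{eq_w}.

\begin{lemma}\label{lemma_cherries}
The set $Y$ has at most two cherries.
\end{lemma}
\begin{proof}
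Suppose $\tau=1$. By Proposition~\ref{prop_split} and
Lemma~\ref{lemma_planar}(iii), a cherry together with any two other points
has the cherry as one half of its separated division. So a cherry consists
of the first two or the last two points of $Y$.

Now suppose $\tau=-1$, and that there are three cherries. They are disjoint
arcs, so we may write them as $\{a,b\}$, $\{c,d\}$ and $\{e,f\}$, with
$a,b,c,d,e,f$ in cyclic order. Let $s_1=a_j-b_j$, where $j=\ell(a,b)$, and
define $s_2$ from $(c,d)$ and $s_3$ from $(e,f)$ in the same way. By
Lemma~\ref{lemma_planar}(iv), none of
$$\Delta(a,b;c,d),\qquad\Delta(c,d;e,f),\qquad\Delta(e,f;a,b)$$
is positive. Proposition~\ref{prop_signs}(i) now gives
$s_1s_2=s_2s_3=s_3s_1=-1$. This is impossible, since the product of these
three numbers is a square.
\end{proof}

It follows that the tree contains a long path. The middle term of
\eqref{eq_w} converts this path into a monotone set.

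\begin{lemma}\label{lemma_monotone}
There is a monotone subset of $\{1,\dots,h\}$ of size at least $(|Y|-3)/4$.
\end{lemma}
\begin{proof}
Each of the $|Y|-1$ proper clusters contains a cherry. By
Lemma~\ref{lemma_cherries}, some cherry is contained in $m\geq(|Y|-1)/2$ of
them, say
$$Y=C_1\supset C_2\supset\dots\supset C_m.$$
Choose $u\in C_m$ and put $C_{m+1}=\{u\}$. Then $C_{t+1}$ is a child of
$C_t$ for each $t\leq m$. Let $i_t$ be the level of $C_t$, so that
$i_1<\dots<i_m$, and choose $z_t\in C_t\setminus C_{t+1}$. Notice that
$\ell(z_t,v)=i_t$ for every $v\in C_{t+1}$.

Read the cyclic ordering starting from $z_1$. By
Lemma~\ref{lemma_planar}(ii), the clusters $C_2,\dots,C_{m+1}$ become
intervals. So for $2\leq t\leq m$, the point $z_t$ comes either before all
of $C_{t+1}$ or after all of it. The same alternative holds for a set $I$ of
at least $(m-1)/2\geq(|Y|-3)/4$ values of $t$. Since
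$\Delta(d,c;b,a)=\Delta(a,b;c,d)$, Lemma~\ref{lemma_planar}(iv) remains true
if the cyclic ordering is reversed. We may therefore assume that $z_t$ comes
before $C_{t+1}$ for all $t\in I$.

Let $s<s'<t$ lie in $I$. Then $z_s,z_{s'},z_t,u$ are in cyclic order. Their
split is $z_sz_{s'}\,|\,z_tu$, because $C_t$ contains the last two points
and not the first two. By Lemma~\ref{lemma_planar}(iv) and
Proposition~\ref{prop_signs}(ii),
$$\tau\,\bigl(\alpha_{i_t}(i_s)-\alpha_{i_t}(i_{s'})\bigr)\,
\bigl((z_t)_{i_t}-u_{i_t}\bigr)>0.$$
The last factor does not depend on $s$ or $s'$. Hence $\alpha_{i_t}$ is
increasing or decreasing on $\{i_s\mid s\in I,\ s<t\}$, and so
$\{i_t\mid t\in I\}$ is monotone.
\end{proof}

\section{The Ramsey Number}\label{sec_main}

We can now prove the lower bound.

\begin{theorem}\label{thm_lower}
For every $s\geq3$ we have $K(8s)>2^h$, where
$h=\lfloor\sqrt{s!/3}\rfloor$.
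\end{theorem}
\begin{proof}
Since $2h^2<s!$, Lemma~\ref{lemma_random} provides permutations with no
monotone set of size $2s$. Subsets of monotone sets are monotone, so every
monotone set has size at most $2s-1$. Give $\{0,1\}^h$ the corresponding
weighting \eqref{eq_w}. By Lemma~\ref{lemma_monotone}, a classical subset
$Y$ with $|Y|\geq5$ satisfies $|Y|\leq4(2s-1)+3<8s$.
\end{proof}

\begin{theorem}[Ramsey Number of the Four-Point Conditions]\label{thm_main}
There are constants $c,C>0$ such that, for all sufficiently large $k$,
$$2^{2^{ck\log k}}\leq K(k)\leq H(k)\leq2^{2^{Ck^3\log k}}.$$
\end{theorem}
\begin{proof}
The function $K$ is non-decreasing, so the first inequality follows from
Theorem~\ref{thm_lower} with $s=\lfloor k/8\rfloor$ and Stirling's formula.
The second is Proposition~\ref{prop_KH}. The third follows from
Theorem~\ref{thm_upper}, in which $\log L=O(k^3\log k)$.
\end{proof}

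Inverting these bounds gives the following.

\begin{corollary}\label{cor_inverse}
There are constants $c',C'>0$ such that the following hold for all
sufficiently large $n$.
\begin{itemize}
\item[(i)] Every $n$-point metric space has a classical subspace with at
least
$$c'\left(\frac{\log\log n}{\log\log\log n}\right)^{1/3}$$
points.
\item[(ii)] Some $n$-point metric space has no classical subspace with more
than
$$C'\,\frac{\log\log n}{\log\log\log n}$$
points.
\end{itemize}
\end{corollary}

\section{Remarks}\label{sec_remarks}

Let $m(n)$ be the least dimension such that every $n$-point metric space
embeds isometrically in $\ell_\infty^{m(n)}$. The argument of \cite{PSZ}
bounds $n-m(n)$ from below by finding a monochromatic subspace and embedding
it economically, and the bound obtained is at most the size of that
subspace. Having no classical subset of a given size is an open condition on
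a weighting, so our examples may be perturbed to be generic, and even to
have rationally independent distances as required in \cite{PSZ}.
Corollary~\ref{cor_inverse}(ii) therefore shows that this method cannot
prove a lower bound of order $\log\log n$.

The same limitation applies to Kalmanson subspaces as a means of attacking
the problem of Bartal, Linial, Mendel and Naor \cite{BLMN}, which asks for
the largest subspace guaranteed to embed isometrically in $\ell_1$. We
stress that our results settle neither of these two embedding problems. They
show that substantially larger bounds must come from subspaces on which the
four-point inequalities are not uniform.

Theorem~\ref{thm_main} leaves $\log\log K(k)$ between constant multiples of
$k\log k$ and $k^3\log k$, and we do not know its order. Any choice of the
permutations $\alpha_j$ with smaller monotone sets than those of
Lemma~\ref{lemma_random} would improve the lower bound, with no change to
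Sections~\ref{sec_strings} and~\ref{sec_classical} otherwise.

\end{document}
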